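\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Simple and non-backtracking random walks]{Short proofs of two relations
between simple and non-backtracking random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Anantharaman's two theorems on non-backtracking walks on
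non-regular graphs. 1) If all degrees are at least $3$, the non-backtracking
transition operator is the average of the simple walk on oriented edges and a
contraction. Squaring this identity compares the mixing rates of the two walks,
with a linear bound that does not depend on the maximal degree. 2) The Ihara-type
formula with Green function weights is obtained by inverting one $2\times2$ matrix
for each edge.
\end{abstract}

\maketitle

\section{Results}

On a regular graph, Ihara's formula \cite{Iha,Bass} determines the non-backtracking
spectrum from the adjacency spectrum, and the mixing of the non-backtracking walk
is well understood \cite{ABLS,LP}. For non-regular graphs, Ortner and Woess
\cite{OW} characterized amenability by the spectral radius of this walk.
Anantharaman \cite{An} then proved two quantitative results: a comparison between
the mixing rates of the simple and non-backtracking walks, and a determinant
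formula for the characteristic polynomial of the adjacency matrix. This note proves
both from the definitions, the first with better constants. The earlier work from
which we borrow ideas is discussed after each statement. No result from it is
needed in the proofs.

\bigskip

Let $G=(V,E)$ be a locally finite simple graph with degrees $D(x)\geq2$, and put
$Q(x)=D(x)-1$. We write $x\sim y$ for adjacent vertices and $B$ for the set of
oriented edges. The reverse of $e=(x,y)\in B$ is $\hat e=(y,x)$. We give $V$ the
measure $\pi(x)=D(x)$ and $B$ the counting measure $U$. The simple and the
non-backtracking walk act on $\ell^2(V,\pi)$ and $\ell^2(B,U)$ respectively, by
\[
P\psi(x)=\frac1{D(x)}\sum_{w\sim x}\psi(w),\qquad
\cS f(x,y)=\frac1{Q(x)}\sum_{w\sim x,\ w\neq y}f(w,x).
\]
The operator $P$ is self-adjoint, and $\cS$ is doubly stochastic.

\subsection{Comparison of the mixing rates}

If $G$ is finite, let $\cH_V=\ell^2_o(V,\pi)$ and $\cH_B=\ell^2_o(B,U)$ be the
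orthogonal complements of the constants. If $G$ is infinite, let
$\cH_V=\ell^2(V,\pi)$ and $\cH_B=\ell^2(B,U)$. In both cases $P$ preserves
$\cH_V$, while $\cS$ and $\cS^*$ preserve $\cH_B$. Set
\[
\lambda=\norm{P}_{\cH_V\to\cH_V},\qquad \sigma=\norm{\cS^2}_{\cH_B\to\cH_B}.
\]

\begin{thm}\label{t:mix}
Let $G$ be finite or infinite, with $D(x)\geq3$ for every $x$. Then
\begin{equation}\label{e:main}
\lambda\ \leq\ \sigma\ \leq\ \frac{3+\lambda}{4}.
\end{equation}
\end{thm}

\begin{cor}\label{c:gap}
Under the same assumption, the following statements hold.

(i) If $P^2$ has spectrum in $[0,1-\beta]$ on $\cH_V$, then $\cS^{*2}\cS^2$ has
spectrum in $[0,1-\beta/4]$ on $\cH_B$, and
$\norm{\cS^n}_{\cH_B\to\cH_B}\leq(1-\beta/4)^{\lfloor n/4\rfloor}$ for all
$n\geq1$.

(ii) If $\cS^{*2}\cS^2$ has spectrum in $[0,1-c]$ on $\cH_B$, then $P^2$ has
spectrum in $[0,1-c]$ on $\cH_V$.
\end{cor}

This contains Theorem~1.1, Corollary~1.2 and Theorem~1.3 of \cite{An}. There the
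degrees are also bounded above by some $D$. Statement (i) is obtained with an
explicit constant
\[
c(D,\beta)\leq\frac{\beta^3}{36(D-1)^{12}}
\]
in place of $\beta/4$, and (ii) with the conclusion $[0,1-D^{-2}c]$. By (ii), the
linear dependence on $\beta$ in (i) is the best possible.

\begin{rem}
The proof in \cite{An} splits a function on $B$ into three components, estimates
Dirichlet forms, and distinguishes two cases according to the sizes of the
components. We replace all of this by writing $\cS$ as an average of two
contractions.

This device comes from the theory of expanders. Rozenman and Vadhan \cite{RV} wrote
the transition matrix of an expander as a convex combination of the uniform
averaging matrix and a contraction. Reingold, Trevisan and Vadhan \cite{RTV} used
this to analyse the zig-zag product of \cite{RVW}. It is relevant here for the
following reason. If $\iota$ denotes edge reversal, then $C=\cS\iota$ is the
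simple walk on a disjoint union of complete graphs, one for each vertex of $G$.
Thus $\cS^2\iota=C\iota C$ is a zig-zag product in which the small graphs have
varying sizes. The block structure of $C$ is known, and is used for other spectral
questions in \cite{MT,AMT}. We have not seen the zig-zag argument applied to the
theorem of \cite{An}.
\end{rem}

\subsection{The determinant formula}

Now let $G$ be finite and connected. (A disconnected graph is treated one component
at a time.) Take weights $p(x,y)=p(y,x)\in\R\setminus\{0\}$ on the edges and a
potential $W:V\to\R$, and define
\[
H\psi(x)=\sum_{w\sim x}p(w,x)\psi(w)+W(x)\psi(x),\qquad
\cB_pf(x,y)=\sum_{w\sim x,\ w\neq y}p(w,x)f(w,x).
\]
For $p=1$ and $W=0$ these are the adjacency matrix $\cA$ and the non-backtracking
matrix $\cB$. For $p(x,y)=(D(x)D(y))^{-1/2}$ and $W=0$, the matrix $H$ is
conjugate to $P$.

Let $\tilde H$ be the lift of $H$ to the universal covering tree $\IT$. It is
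bounded and self-adjoint on $\ell^2(\IT)$, taken with the counting measure. For
neighbours $x,y$ in $\IT$, let $\IT^{(y|x)}$ be the component containing $y$ once
the edge $\{x,y\}$ is deleted, and let $\tilde H^{(y|x)}$ be the restriction of the
matrix $\tilde H$ to this component. Fix $z\in\C\setminus\R$ and set
\[
g(u,v)=\la\delta_u,(\tilde H-z)^{-1}\delta_v\ra,\qquad
\zeta(x,y)=-\la\delta_y,(\tilde H^{(y|x)}-z)^{-1}\delta_y\ra .
\]
The kernel $g$ is symmetric, because $\tilde H$ is real and symmetric. The number
$\zeta(x,y)$ is non-zero, because its imaginary part is
$-\operatorname{Im}z\,\norm{(\tilde H^{(y|x)}-z)^{-1}\delta_y}^2$. By invariance
under deck transformations, $g(x):=g(x,x)$ descends to a function on $V$, and
$g(e):=g(x,y)$ and $\zeta(e):=\zeta(x,y)$ descend to functions of $e=(x,y)\in B$.
We identify a function with the operator of multiplication by it.

\begin{thm}\label{t:det}
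For every $z\in\C\setminus\R$,
\begin{equation}\label{e:det}
\prod_{e\in E}\frac{-g(e)}{p(e)}\cdot\det(\zeta^{-1}-\cB_p)
=\det(z-H)\cdot\prod_{x\in V}(-g(x)).
\end{equation}
\end{thm}

This is Theorem~1.5 of \cite{An}, together with the weighted version stated in
Remark~1.7 there.

\begin{rem}
We separate off the edge reversal and then use $\det(I-XY)=\det(I-YX)$. This is the
scheme of Bass \cite{Bass}, in the multivariable form due to Watanabe and Fukumizu
\cite[Theorem~2]{WF}. One can also deduce \eqref{e:det} from their formula, by
substituting $\zeta$ and simplifying with the recursions it satisfies. Bordenave
and Collins \cite[Propositions~9 and~10]{BC} make a similar substitution with
operator-valued weights. Our contribution to this part is only a shortcut. The
$2\times2$ blocks that have to be inverted have Green functions as the entries of
their inverses. This produces both products in \eqref{e:det} directly, and no
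recursion is needed.
\end{rem}

\section{Proof of Theorem \ref{t:mix}}

Define two isometries $O,T:\ell^2(V,\pi)\to\ell^2(B,U)$ by $O\psi(x,y)=\psi(x)$ and
$T\psi(x,y)=\psi(y)$. Their adjoints average over outgoing and incoming edges:
\[
O^*f(x)=\frac1{D(x)}\sum_{y\sim x}f(x,y),\qquad
T^*f(x)=\frac1{D(x)}\sum_{y\sim x}f(y,x).
\]
In particular $T^*O=P$. Since $T1=1$, the operator $T$ maps $\cH_V$ into $\cH_B$,
and $T^*$ maps $\cH_B$ into $\cH_V$.

The contraction $K=OT^*$ is the simple walk viewed on oriented edges, and it
satisfies $K^2=OPT^*$. We claim that
\[
R:=2\cS-K
\]
is also a contraction of $\ell^2(B,U)$. Given $f$ and a vertex $x$, write
$f(y,x)=a+b_y$ for $y\sim x$, where $a=T^*f(x)$ and $\sum_{y\sim x}b_y=0$. Then
\begin{equation}\label{e:local}
Kf(x,y)=a,\qquad \cS f(x,y)=a-\frac{b_y}{Q(x)},\qquad
Rf(x,y)=a-\frac{2b_y}{Q(x)}.
\end{equation}
Since $Q(x)\geq2$,
\[
\sum_{y\sim x}|Rf(x,y)|^2=D(x)|a|^2+\frac4{Q(x)^2}\sum_{y\sim x}|b_y|^2
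\leq D(x)|a|^2+\sum_{y\sim x}|b_y|^2=\sum_{y\sim x}|f(y,x)|^2 .
\]
Summing over $x$ proves the claim.

Now square $2\cS=K+R$:
\[
4\cS^2=OPT^*+KR+RK+R^2 .
\]
Applied to a unit vector of $\cH_B$, the first term has norm at most $\lambda$, and
each of the other three has norm at most $1$. Hence $4\sigma\leq\lambda+3$.

For the lower bound, \eqref{e:local} gives $\cS T=O$ (the case where all $b_y$
vanish) and $O^*\cS=T^*$ (average over $y$). Therefore $O^*\cS^2T=T^*O=P$, and
$\lambda\leq\sigma$. \qed

\begin{proof}[Proof of Corollary \ref{c:gap}]
The operators $P^2$ on $\cH_V$ and $\cS^{*2}\cS^2$ on $\cH_B$ are non-negative, with
norms $\lambda^2$ and $\sigma^2$. By \eqref{e:main} and the convexity of the square,
\[
\lambda^2\leq\sigma^2\leq\frac{3+\lambda^2}4 .
\]
This gives both statements about spectra. Finally $\cS=(K+R)/2$ is a contraction,
so $\norm{\cS^n}_{\cH_B\to\cH_B}\leq(\sigma^2)^{\lfloor n/4\rfloor}$.
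\end{proof}

\begin{rem}
If $Q(x)\geq q\geq2$ for every $x$, the same computation shows that
$q\cS-(q-1)K$ is a contraction. Squaring then gives
$\sigma\leq1-(1-1/q)^2(1-\lambda)$, which tends to the lower bound $\lambda$ as
$q\to\infty$. Vertices of degree $2$ cannot simply be allowed: an odd cycle has
$\lambda<1$ and $\sigma=1$.
\end{rem}

\begin{rem}
For infinite graphs with degrees at least $3$, we also recover the criterion of
\cite{OW} discussed in \cite{An}: the spectral radius of $\cS$ is $1$ if and only if
$\lambda=1$. If $\lambda<1$, this radius is at most $\sigma^{1/2}<1$. If
$\lambda=1$, choose unit vectors $\psi_n$ with
$\la\psi_n,P\psi_n\ra\to\epsilon\in\{-1,1\}$. Then
\[
\norm{(\cS-\epsilon)T\psi_n}^2=\norm{O\psi_n-\epsilon T\psi_n}^2
=2-2\epsilon\la\psi_n,P\psi_n\ra\longrightarrow0,
\]
so $\epsilon$ lies in the spectrum of $\cS$.
\end{rem}

\section{Proof of the determinant formula}

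We need three forms of the equation defining the Green function. They are standard
(compare \cite[Section~2]{BBGSS}), and we include the proof.

\begin{lem}\label{l:green}
For every $e=(x,y)\in B$,
\begin{equation}\label{e:edge}
\zeta(e)^{-1}g(e)=p(e)g(x),\qquad p(e)g(e)-\zeta(e)^{-1}g(y)=1 .
\end{equation}
For every $y\in V$,
\begin{equation}\label{e:vertex}
\sum_{x\sim y}p(x,y)g(x,y)=1-(W(y)-z)g(y).
\end{equation}
\end{lem}

\begin{proof}
Lift $e$ to $\IT$. For $w\in\{x,y\}$, the function $\phi=g(\cdot,w)\in\ell^2(\IT)$
solves $(\tilde H-z)\phi=\delta_w$. Taking $w=y$ and evaluating at $y$ gives
\eqref{e:vertex}. The only edge leaving $\IT^{(y|x)}$ is $\{x,y\}$, so the
restriction $\phi'$ of $\phi$ to this subtree solves
\[
(\tilde H^{(y|x)}-z)\phi'=\big(\delta_w(y)-p(e)\phi(x)\big)\delta_y .
\]
Invert the operator and evaluate at $y$. This gives
$g(y,w)=\zeta(e)\big(p(e)g(x,w)-\delta_w(y)\big)$, and the cases $w=x$ and $w=y$ are
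the two identities \eqref{e:edge}.
\end{proof}

\subsection{From edges to vertices}

Keep $O\psi(x,y)=\psi(x)$, and define
\[
\Sigma f(y)=\sum_{x\sim y}p(x,y)f(x,y),\qquad
Nf(e)=\zeta(e)^{-1}f(e)+p(e)f(\hat e).
\]
Since $O\Sigma f(e)=\cB_pf(e)+p(e)f(\hat e)$, we have
$\zeta^{-1}-\cB_p=N-O\Sigma$.

The operator $N$ has one block $N_e$ for each pair $\{e,\hat e\}$. Write $e=(x,y)$
and use the coordinates $(f(e),f(\hat e))$. The identities \eqref{e:edge} for $e$
and for $\hat e$ say exactly that
\[
N_e=\begin{pmatrix}\zeta(e)^{-1}&p(e)\\ p(e)&\zeta(\hat e)^{-1}\end{pmatrix}
\qquad\text{has inverse}\qquad
\begin{pmatrix}-g(y)&g(e)\\ g(e)&-g(x)\end{pmatrix}.
\]
By the cofactor formula, the off-diagonal entry of the inverse is
$g(e)=-p(e)/\det N_e$. The product over $E$ in \eqref{e:det} is therefore
$\det N^{-1}$, and the left-hand side of \eqref{e:det} equals
\begin{equation}\label{e:swap}
\det(I-N^{-1}O\Sigma)=\det(I-\Sigma N^{-1}O).
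\end{equation}

It remains to identify the last matrix, which acts on $\C^V$. The formula for
$N_e^{-1}$ gives
\[
N^{-1}O\psi(x,y)=g(x,y)\psi(y)-g(y)\psi(x).
\]
Multiply by $p(x,y)$, sum over $x\sim y$, and apply \eqref{e:vertex}:
\[
\Sigma N^{-1}O\psi(y)=\psi(y)-g(y)\,\big((H-z)\psi\big)(y).
\]
Thus $I-\Sigma N^{-1}O=(-g)(z-H)$, where $g$ is multiplication by $g(y)$. Its
determinant is the right-hand side of \eqref{e:det}, and \eqref{e:swap} completes
the proof. \qed

\begin{rem}
The argument uses only \eqref{e:edge}, \eqref{e:vertex} and $g(e)=g(\hat e)$, so
\eqref{e:det} holds for every solution of these equations. This covers the
extension noted in \cite[Remark~1.6]{An}. Indeed, take $p=1$, $W=0$ and any solution
$(\zeta,m)$ of the algebraic system in \cite[Lemma~3.1]{An}. Set $g(x)=-1/(2m(x))$
and $g(x,y)=\zeta(x,y)g(x)$, which is the first identity in \eqref{e:edge}. The
relations
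\[
\frac{\zeta(x,y)}{m(x)}=\frac{\zeta(y,x)}{m(y)},\qquad
\frac1{\zeta(x,y)}-\zeta(y,x)=2m(y),\qquad
z=\sum_{x\sim y}\zeta(y,x)+2m(y)
\]
of that system then become, in this order, the symmetry of $g$, the second identity
in \eqref{e:edge}, and \eqref{e:vertex}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMT} A.~Abiad, R.~Mulas and L.~Torres, \emph{An Alon--Boppana bound and
degree bounds for the non-backtracking Laplacian}, arXiv:2612.15756.

\bibitem{ABLS} N.~Alon, I.~Benjamini, E.~Lubetzky and S.~Sodin,
\emph{Non-backtracking random walks mix faster}, Commun. Contemp. Math. 9 (2007),
585--603.

\bibitem{An} N.~Anantharaman, \emph{Some relations between the spectra of simple and
non-backtracking random walks}, arXiv:1703.03852.

\bibitem{BBGSS} J.~Banks, J.~Breuer, J.~Garza-Vargas, E.~Seelig and B.~Simon,
\emph{A useful formula for periodic Jacobi matrices on trees}, arXiv:2309.00437.

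\bibitem{Bass} H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice},
Internat. J. Math. 3 (1992), 717--797.

\bibitem{BC} C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and
polynomials of random permutation matrices}, Ann. of Math. 190 (2019), 811--875.

\bibitem{Iha} Y.~Ihara, \emph{On discrete subgroups of the two by two projective
linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966), 219--235.

\bibitem{LP} E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs}, Geom.
Funct. Anal. 26 (2016), 1190--1216.

\bibitem{MT} R.~Mulas and L.~Torres, \emph{The real eigenvalues of the
non-backtracking Laplacian}, arXiv:2611.02194.

\bibitem{OW} R.~Ortner and W.~Woess, \emph{Non-backtracking random walks and
cogrowth of graphs}, Canad. J. Math. 59 (2007), 828--844.

\bibitem{RTV} O.~Reingold, L.~Trevisan and S.~Vadhan, \emph{Pseudorandom walks on
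regular digraphs and the RL vs.\ L problem}, Proceedings of STOC 2006, 457--466.

\bibitem{RVW} O.~Reingold, S.~Vadhan and A.~Wigderson, \emph{Entropy waves, the
zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002),
157--187.

\bibitem{RV} E.~Rozenman and S.~Vadhan, \emph{Derandomized squaring of graphs},
APPROX--RANDOM 2005, Lecture Notes in Comput. Sci. 3624, 436--447.

\bibitem{WF} Y.~Watanabe and K.~Fukumizu, \emph{Graph zeta function in the Bethe
free energy and loopy belief propagation}, Advances in Neural Information Processing
Systems 22 (2009); arXiv:1002.3307.

\end{thebibliography}

\end{document}
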